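\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{setspace}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{A Short Proof of Surplus Extraction\\ in the Sale of Supplemental Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
\noindent
A data broker faces a decision maker whose private type is the signal she already owns. \citet{Sk25} shows that the broker extracts the efficient surplus when there are two actions, and also when payoffs are diagonal. I prove both results, with the same menus and prices, from a single observation. Any buyer can act, for free, as if the broker had sent the confirmation message, and doing so costs her at most the price of the signal. The proof computes no posterior beliefs, distinguishes no cases of deviation, and uses no minimality property. Separately, I show that, up to redundant actions, the argument covers every payoff function for which the broker can extract the efficient surplus when all signals are possible types.

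\medskip
\noindent\textbf{Keywords:} Selling Information, Surplus Extraction, Screening, Value of Information
\end{abstract}

\newpage
\section{Introduction}

A firm that buys data usually has some of its own, and the seller does not know what that is. The seller must therefore screen buyers whose types are information structures. This looks difficult: the types are not linearly ordered, and a buyer who picks a product meant for someone else may combine it with her own data in any way she likes.

The main result of \citet{Sk25} is that, with two actions, this private information earns the buyer nothing (Proposition~2 of that paper). The broker offers each type a signal that confirms her action when it is right and corrects it when it is wrong. He charges her the expected cost of her mistakes, and no type gains by misreporting. The same conclusion holds with many actions when payoffs are diagonal (Proposition~3 of that paper).

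The original proofs treat the two environments separately. Each conditions on a message of the deviating type, divides into cases according to her best response, bounds her gain through her posterior beliefs, and sums over messages. The binary case is also preceded by a lemma on minimal complementary signals.

I replace these steps with one comparison. Take any rule for using the broker's signal, and run it as if the message were always the confirmation. The new rule requires no purchase. It differs from the old one only when the broker sends a correction, and there it loses at most the cost of a mistake. But the expected cost of a mistake over that event is exactly the price. Hence the signal is worth no more than its price to anyone. Lemma~\ref{lem:bound} and Proposition~\ref{prop:main} make this precise, and their proofs use only the definitions.

The argument needs all wrong actions in a given state to be equally costly. Proposition~\ref{prop:converse} adds that, up to redundant actions, this condition is also necessary when every signal is a possible type. That result plays no part in the proof of Proposition~\ref{prop:main}.

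\subsection{Illustrative example}

A lender loses 3 by approving a bad loan and 1 by rejecting a good one. With her own data, 5\% of all applications end in a wrong approval and 10\% in a wrong rejection. The broker offers to flag exactly these applications, at a price per application received of
\[
0.05\cdot 3+0.10\cdot 1=0.25 .
\]
The lender reverses her decision on every flagged file, avoids all mistakes, and breaks even.

A second lender has the same payoffs but different data. Whatever she would do with the flags, she can instead decline them and handle every file as if it were unflagged. Her decisions on the unflagged 85\% do not change. At worst, every decision on the remaining 15\% turns from right to wrong, which costs 0.25. So she does not gain by buying, and we did not need to know anything about her data.

\medskip
Section~2 discusses earlier work and Section~3 sets out the model. Section~4 states the results and Section~5 concludes. All proofs are in the Appendix.

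\section{Related Literature}

The study of a monopolist who sells information goes back to \citet{AP86}. \citet{BKP12} and \citet{BBS18} consider buyers who have observed their private information by the time they contract. In the model used here, the buyer knows only which signal she will observe, and signals are partitions of an extended state space, as in \citet{GK17}. \citet{Zh24} also takes the buyer's private information to be such a partition, and obtains full surplus extraction through signals tailored to each type.\footnote{My description of that paper relies on its abstract. The comparison of proofs in this paper is with \citet{Sk25}.} \citet{HZZ26} require the purchased and private signals to be independent given the state, and find conditions under which a posted price for full information is optimal.

The closest paper is \citet{Sk25}. The two extraction results, both menus, and the insight that the benefit of a correction should depend only on the state are taken from there. The seed of my argument is there too: within each case of the proofs of Lemmas~3 and~4 of that paper, the deviator's interim payoff is bounded using the action that follows a confirmation. My contribution is to make this comparison once, for whole decision rules and before any conditioning. The cases and the posterior calculations then disappear, and one lemma serves both environments.

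The principle behind the comparison is standard. Two random objects that agree outside an event can differ, in expectation, only by what happens on that event. This is the coupling inequality in probability \citep{Li92} and the difference lemma in cryptography \citep{Sh04}. For bounds on the value of information expressed through posterior beliefs, see \citet{DG20}. No result from these works is used below.

\section{Model}

The model is that of \citet{Sk25}, written in terms of losses. There are finite sets $\Omega$ of states and $A$ of actions, and a payoff function $u:A\times\Omega\to\mathbb{R}$. Each state $\omega$ has exactly one optimal action, $a^*(\omega)$. The \emph{loss} from action $a$ and the \emph{largest loss} in state $\omega$ are
\[
\ell(a,\omega)=u(a^*(\omega),\omega)-u(a,\omega)\ge 0,
\qquad
c(\omega)=\max_{a\in A}\ell(a,\omega).
\]

\subsection{Information}

Let $Z=\Omega\times[0,1]$, and let $\mu$ be the product of the common prior and Lebesgue measure. Write $Z_\omega=\{\omega\}\times[0,1]$. I regard $a^*$ and $c$ as functions on $Z$. A \emph{signal} is a finite measurable partition of $Z$, its cells are \emph{messages}, and $\Pi$ is the set of signals. Observing both $\pi$ and $\sigma$ amounts to observing their \emph{join} $\pi\vee\sigma=\{s\cap s' : s\in\pi,\ s'\in\sigma\}$. Empty cells are always discarded.

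\subsubsection{Value of supplemental information}

A \emph{$\pi$-plan} is a map $\alpha:Z\to A$ that is constant on each message of $\pi$. The expected loss of a plan, and the least expected loss attainable with $\pi$, are
\[
L(\alpha)=\int_Z \ell\big(\alpha(\omega,x),\omega\big)\,d\mu,
\qquad
R(\pi)=\min\{L(\alpha):\alpha\text{ is a $\pi$-plan}\}.
\]
Choosing an optimal plan is the same as choosing a best response to every message of positive probability. Thus the expected utility from $\pi$ is $U(\pi)=\overline U-R(\pi)$, where $\overline U$ is the expected utility from always playing $a^*$. The value of $\sigma$ to an owner of $\pi$ is
\[
V(\sigma\mid\pi)=U(\pi\vee\sigma)-U(\pi)=R(\pi)-R(\pi\vee\sigma).
\]

\subsection{Data broker's problem}

The decision maker's type is a signal $\pi$, drawn from a set $\mathcal T\subseteq\Pi$ according to a distribution $F$. The broker offers a menu $\{(\sigma(\pi),t(\pi))\}_{\pi\in\mathcal T}$ of signals and prices. The decision maker selects an item before any message is realized, then observes both her own and the purchased message, and acts. A menu is \emph{feasible} if, for all $\pi,\pi'\in\mathcal T$,
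\begin{align}
V(\sigma(\pi')\mid\pi')-t(\pi')&\ge V(\sigma(\pi)\mid\pi')-t(\pi),\tag{IC}\label{IC}\\
V(\sigma(\pi)\mid\pi)-t(\pi)&\ge 0.\tag{IR}\label{IR}
\end{align}
It is \emph{optimal} if it maximizes $\int t\,dF$ among feasible menus.

\section{Analysis}

I first bound the value of a signal uniformly over all types, and then apply the bound to the two menus. The target is the following property.

\begin{definition}
A feasible menu \textbf{extracts the efficient surplus} if $U(\pi\vee\sigma(\pi))=\overline U$ and $t(\pi)=\overline U-U(\pi)$ for all $\pi\in\mathcal T$.
\end{definition}

\subsection{A bound on the value of a signal}

The following lemma holds for every payoff function.

\begin{lemma}\label{lem:bound}
Let $E\subseteq Z$ be measurable, and suppose that $Z\setminus E$ lies within a single message of $\sigma$. Then
\[
V(\sigma\mid\pi')\le\int_E c\,d\mu\qquad\text{for all }\pi'\in\Pi .
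\]
\end{lemma}

See Appendix~\ref{app:bound} for the proof.

\subsubsection{Intuition behind Lemma~\ref{lem:bound}}

Someone who does not own $\sigma$ can guess its message, and the guess can be wrong only on $E$. Acting on the guess therefore reproduces the owner's behavior outside $E$, and loses at most $c$ on $E$.

\subsection{Binary actions and diagonal payoffs}

Say that \emph{mistakes are equally costly} if
\begin{equation}\tag{C}\label{C}
\ell(a,\omega)=c(\omega)\qquad\text{whenever }a\ne a^*(\omega).
\end{equation}
The cost may vary freely across states. With two actions, \eqref{C} always holds, because each state has only one wrong action. It also holds for \emph{diagonal payoffs}, where $|A|=|\Omega|$, $u(a_i,\omega_i)=u_i>0$, and $u(a_j,\omega_i)=0$ for $j\neq i$. In that case $c(\omega_i)=u_i$.

For each $\pi$, fix an optimal $\pi$-plan $\alpha_\pi$, breaking ties in any way. Let
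\[
E_\pi=\{z\in Z:\alpha_\pi(z)\ne a^*(z)\}
\]
be the event that it errs. The two signals used by \citet{Sk25} are
\[
\pi^c=\{Z\setminus E_\pi,\ E_\pi\},
\qquad
\hat\pi=\{Z\setminus E_\pi\}\cup\{E_\pi\cap Z_\omega:\omega\in\Omega\}.
\]
Both send the \emph{confirmation} $Z\setminus E_\pi$ when the plan is right. When it is wrong, the \emph{switch signal} $\pi^c$ says only that, whereas the \emph{error-correcting refinement} $\hat\pi$ also names the state.

\begin{proposition}\label{prop:main}
Take any type space $\mathcal T\subseteq\Pi$ and any distribution $F$, and set $t(\pi)=\overline U-U(\pi)$. Each of the following menus is feasible, extracts the efficient surplus, and is optimal:
\begin{itemize}
\item[a.] $\{(\pi^c,t(\pi))\}_{\pi\in\mathcal T}$, if $|A|=2$;
\item[b.] $\{(\hat\pi,t(\pi))\}_{\pi\in\mathcal T}$, if \eqref{C} holds, and in particular if payoffs are diagonal.
\end{itemize}
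\end{proposition}

See Appendix~\ref{app:main} for the proof. With $\mathcal T=\Pi$, part~(a) is Proposition~2 of \citet{Sk25}, and part~(b) contains Proposition~3.

\subsubsection{Minimality is not needed}

\citet{Sk25} introduces $\pi^c$ as a \emph{$\pi'$-minimal complementary signal}, that is, a minimizer of $U(\pi'\vee\sigma)$ subject to $U(\pi\vee\sigma)=\overline U$. Nothing is lost by working directly with the switch signal. It satisfies the constraint, so any minimizer is worth at most $V(\pi^c\mid\pi')\le t(\pi)$ to type $\pi'$. Hence part~(a) also holds for any menu of signals that are minimal for all $\pi'$.

In fact, the switch signal need not be minimal. Take two states with prior $(2/3,1/3)$ and diagonal payoffs $u_1=u_2=1$, and let $\pi$ report only whether $x\le 1/2$. Then $\alpha_\pi\equiv a_1$, so $\pi^c$ reveals the state and is worth $1/3$ to an uninformed type. Now consider the signal that reports whether exactly one of the events $\{\omega=\omega_1\}$ and $\{x\le1/2\}$ occurs. It also reveals the state when joined with $\pi$, but it is worth nothing to an uninformed type. The extraction result is unaffected, as Proposition~\ref{prop:main} shows.

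\subsection{General payoffs}

One might expect a finer argument than Lemma~\ref{lem:bound} to reach more payoff functions. On the full type space, it cannot. Let $A^*=\{a^*(\omega):\omega\in\Omega\}$ be the set of actions that are optimal in some state.

\begin{proposition}\label{prop:converse}
Let the prior have full support and let $\mathcal T=\Pi$. Some menu extracts the efficient surplus if and only if
\begin{itemize}
\item[(i)] at every belief in $\Delta(\Omega)$, some action in $A^*$ is optimal; and
\item[(ii)] in each state, all wrong actions in $A^*$ have the same loss.
\end{itemize}
\end{proposition}

See Appendix~\ref{app:converse} for the proof. Condition~(i) says that the actions outside $A^*$ are redundant, and (ii) says that \eqref{C} holds once they are deleted. On smaller type spaces, extraction may be possible without these conditions.

\subsubsection{Example}

Take two states and diagonal payoffs $u_1=u_2=1$, and add a safe action that pays $v\in(0,1)$ in both states. Condition~(ii) holds because $|A^*|=2$. Condition~(i) holds exactly when $v\le1/2$. So even with two states, extraction from all types fails as soon as the safe action is strictly best at some belief.

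\section{Conclusion}

The extraction results for binary actions and for diagonal payoffs have a common cause. A signal that corrects one type's mistakes is predictable whenever that type is right, so anyone can do without it except where that type errs. If mistakes are equally costly, the price already equals the most that anyone can lose on that event. The broker can therefore rule out all deviations without working out how a deviator would use what she bought.

\newpage
\clearpage
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:bound}}\label{app:bound}

\begin{proof}
Let $\beta$ be an optimal $(\pi'\vee\sigma)$-plan. For each $s\in\pi'$, the set $s\setminus E$ lies within one message of $\pi'\vee\sigma$, so $\beta$ takes a single action on it. Let $\gamma$ take that action on all of $s$ (or any fixed action, if $s\setminus E$ is empty). Then $\gamma$ is a $\pi'$-plan that equals $\beta$ outside $E$. Since losses lie between $0$ and $c$,
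\[
V(\sigma\mid\pi')=R(\pi')-L(\beta)\le L(\gamma)-L(\beta)\le\int_E c\,d\mu .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}\label{app:main}

\begin{proof}
Let $\sigma(\pi)$ be $\pi^c$ in part~(a) and $\hat\pi$ in part~(b). With this signal, type $\pi$ can always play $a^*$. She follows $\alpha_\pi$ after a confirmation. Otherwise she takes the other action in~(a), or the optimal action for the announced state in~(b). Hence $U(\pi\vee\sigma(\pi))=\overline U$, and her own item leaves her a rent of exactly zero. This gives \eqref{IR}.

Condition \eqref{C} holds in both parts, so $\alpha_\pi$ loses $c$ on $E_\pi$ and nothing elsewhere. By Lemma~\ref{lem:bound}, for every type $\pi'$,
\[
V(\sigma(\pi)\mid\pi')\le\int_{E_\pi}c\,d\mu=L(\alpha_\pi)=t(\pi).
\]
So no item gives any type a positive rent, which proves \eqref{IC}.

Finally, by \eqref{IR}, no feasible menu charges type $\pi$ more than $\overline U-U(\pi)$. The menu is therefore optimal for every $F$.
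\end{proof}

\subsection{Proof of Proposition~\ref{prop:converse}}\label{app:converse}

\begin{proof}
Under (i), deleting the actions outside $A^*$ changes neither $U$ nor $\overline U$. Under (ii), the remaining problem satisfies \eqref{C}. Sufficiency thus follows from Proposition~\ref{prop:main}.

For necessity, assume $|A^*|\ge2$, since otherwise (i) and (ii) are immediate. Let $n=|\Omega|\ge 2$, let $p>0$ be the smallest prior probability, and let $\delta$ and $K$ be the smallest and largest positive values of $\ell$. Fix $\varepsilon>0$ with
\[
\varepsilon K<\frac{\delta p}{2n}.
\]
In particular, $\varepsilon<p$ and $\varepsilon K<\delta p/3$. Say that a type \emph{pools} some disjoint sets if it has each of them as a message and reveals the state everywhere else.

Fix a belief $q$ and put $r=\min_{a\in A}\sum_\omega q(\omega)\ell(a,\omega)\le K$. Choose $B\subseteq Z$ with $\mu(B\cap Z_\omega)=\varepsilon q(\omega)$ for all $\omega$. The type $\pi$ that pools $B$ has $R(\pi)=\varepsilon r$. Let $\sigma$ be her signal in a menu that extracts the efficient surplus. All rents are zero, so \eqref{IC} implies
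\begin{equation}\label{eq:test}
R(\pi')=V(\sigma\mid\pi')\le\varepsilon r
\qquad\text{whenever $\pi'\vee\sigma$ reveals the state.}
\end{equation}

\medskip
\noindent\emph{Step 1. Some message $s_0\in\sigma$ has $\mu(s_0\mid\omega)>2/3$ in every state.}

Let $M$ be a union of messages of $\sigma$, and let $\theta,\theta'$ be states with different optimal actions. Suppose that $\mu(M\mid\theta)\ge1/3$ and $\mu(M\mid\theta')\le2/3$. The type $\pi'$ that pools the single set $(Z_\theta\cap M)\cup(Z_{\theta'}\setminus M)$ learns the state from $\sigma$. Every action is wrong on one of the two parts of that set, so $R(\pi')\ge\delta p/3>\varepsilon r$, contrary to \eqref{eq:test}.

Thus $\mu(M\mid\theta)\ge1/3$ implies $\mu(M\mid\theta')>2/3$. Applying this implication at most twice, $\mu(M\mid\theta)\ge1/3$ implies $\mu(M\mid\omega)>2/3$ for every $\omega$, including $\theta$ itself. Now fix $\theta$, and take a union $M$ with $\mu(M\mid\theta)\ge1/3$ that has as few messages as possible. If it had more than one, it would split into two unions, each of conditional probability below $1/3$, contradicting $\mu(M\mid\theta)>2/3$. So $M$ is the required message $s_0$.

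\medskip
\noindent\emph{Step 2. Conditions (i) and (ii) hold.}

Since $R(\pi\vee\sigma)=0$, some $b\in A^*$ equals $a^*$ almost everywhere on $B\cap s_0$. Let $W=\{\omega:a^*(\omega)\ne b\}$. For $\omega\in W$, the set $B_\omega=(B\cap Z_\omega)\setminus s_0$ therefore has probability $\varepsilon q(\omega)$.

Put $c^*(\omega)=\max_{a\in A^*}\ell(a,\omega)$, and choose a state $\theta_\omega$ whose optimal action attains this maximum. By Step~1, there are pairwise disjoint sets $D_\omega\subseteq s_0\cap Z_{\theta_\omega}$, for $\omega\in W$, each of probability $p/(2n)$. Let $\pi'$ pool the sets $B_\omega\cup D_\omega$, for $\omega\in W$. The message $s_0$ separates $D_\omega$ from $B_\omega$, so $\pi'\vee\sigma$ reveals the state.

On $B_\omega\cup D_\omega$, the action $a^*(\theta_\omega)$ loses $\varepsilon q(\omega)c^*(\omega)\le\varepsilon K$, and any other action loses at least $\delta p/(2n)>\varepsilon K$. Hence $R(\pi')=\varepsilon\sum_{\omega\in W}q(\omega)c^*(\omega)$, and \eqref{eq:test} gives
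\[
r\ \ge\ \sum_{\omega\in W}q(\omega)\,c^*(\omega)\ \ge\ \sum_{\omega\in W}q(\omega)\,\ell(b,\omega)\ \ge\ r .
\]
The last inequality holds because $\ell(b,\cdot)$ vanishes outside $W$. All three are therefore equalities. In particular $b$ is optimal at $q$, and since $q$ was arbitrary, (i) follows.

For (ii), take any $a\in A^*$. Choose $q$ with full support and so close to a state in which $a$ is optimal that $a$ is the only optimal action at $q$. Then $b=a$, and the middle equality forces $\ell(a,\omega)=c^*(\omega)$ in every state where $a$ is wrong.
\end{proof}

\end{document}
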